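\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathsf D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal P^{\mathrm{fin}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

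\title[The Extension Conjecture for Koszul Algebras]{Traces of Nilpotent Elements and the Extension Conjecture for Koszul Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extension conjecture predicts that a simple module with a nonsplit self-extension has nonzero self-extensions in infinitely many degrees. We prove it for all finite-dimensional Koszul quiver algebras, over every field and with no restriction on the Loewy length. More generally, we prove it for graded quiver algebras of finite regularity and for quiver algebras whose Yoneda algebra has finite global dimension. In each case we show that no nonzero class in \(\Ext^1(S,S)\) is nilpotent, and that \(\dim\Ext^n(S,S)\geq\dim\Ext^1(S,S)\) for all \(n\geq1\). The proof uses higher algebraic \(K\)-theory to show that nilpotent elements of the Koszul dual have zero Hattori--Stallings trace, even when that algebra is not coherent.
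\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Loops in the quiver of a finite-dimensional algebra have strong homological consequences, and traces are the main tool for establishing them. Lenzing showed that every nilpotent element of a noetherian ring of finite global dimension is a sum of commutators \cite{Lenzing}. Igusa observed that a quiver algebra of finite global dimension therefore has no loops \cite{Igusa}. By localizing Lenzing's trace, Igusa, Liu and Paquette proved that a simple module \(S\) over a quiver algebra has infinite projective dimension whenever \(\Ext^1(S,S)\neq0\) \cite{ILP}.

The \emph{extension conjecture} of Liu and Morin \cite{LM,ILP} asks for more: if \(\Ext^1(S,S)\neq0\), then \(\Ext^n(S,S)\neq0\) for infinitely many \(n\). It holds for monomial algebras \cite{GSZ,ILP} and for special biserial algebras \cite{LM}.

Koszul algebras are a natural test case. If \(\Lambda\) is finite-dimensional and Koszul, then its Yoneda algebra \(\Lambda^!\) has finite global dimension, and a loop defines an element of \(\Lambda^!\) that is not a sum of commutators. One would like to conclude from Lenzing's theorem that this element is not nilpotent. Bouhada, Huang, Lin and Liu proved the conjecture when \(\Lambda^!\) is left or right noetherian \cite{BHLL}. Bouhada recently proved it when \(\Lambda\) has radical cube zero, and also under a finiteness condition on the ideals generated by the powers of the loop \cite{Bouhada}.

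However, \(\Lambda^!\) need not even be coherent. Lenzing's argument takes traces on the ideals generated by the powers of a nilpotent element. Over a noncoherent ring these ideals may have no resolution by finitely generated projective modules, so the traces are undefined.

Our first main result settles the Koszul case. Throughout, a \emph{quiver algebra} is a finite-dimensional algebra \(kQ/I\), where \(k\) is any field and \(I\) is admissible.

\begin{thm}[Corollary~\ref{cor:koszul}]
Let \(\Lambda\) be a Koszul quiver algebra and \(S\) a simple \(\Lambda\)-module. Then no nonzero element of \(\Ext^1_\Lambda(S,S)\) is nilpotent, and
\[
\dim_k\Ext^n_\Lambda(S,S)\geq\dim_k\Ext^1_\Lambda(S,S)\qquad\text{for all }n\geq1.
\]
In particular, the extension conjecture holds for \(\Lambda\).
\end{thm}

The method does not require the minimal resolutions of the simple modules to be linear. It is enough that they stay within a bounded distance of the linear strand, that is, that \(\Lambda\) has finite regularity (Definition~\ref{def:reg}). There is also a version without a grading.

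\begin{thm}[Theorem~\ref{thm:main}]
The same conclusions hold for every graded quiver algebra of finite regularity, and for every quiver algebra whose Yoneda algebra has finite global dimension.
\end{thm}

We do not settle the conjecture for arbitrary algebras. Some hypothesis is needed for the conclusion about nilpotence (Remark~\ref{rem:sharp}).

Both results follow from a form of Lenzing's theorem in which the noetherian hypothesis is replaced by a bound on the length of a bimodule resolution. Such a bound survives every extension of the ground field, and the proof depends on this.

\begin{thm}[Theorem~\ref{thm:trace}]
Let \(R\) be a dg algebra over a field whose cohomology is bounded and lies in nonpositive degrees, and which has a bimodule resolution of finite length in the sense of Definition~\ref{def:type}. Then every nilpotent element of \(H^0(R)\) is a sum of commutators.
\end{thm}

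The proof has three steps. First, although the truncations of a perfect \(R\)-module need not be perfect, they can be approximated by perfect modules with a uniformly bounded error. It follows that \(K_0(R\otimes B)=K_0(R)\) whenever \(B\) is sufficiently coconnective. Second, attaching cells lets us trade one degree of coconnectivity for one degree of \(K\)-theory. This gives \(K_m(R[T])=K_m(R)\) for a specific positive integer \(m\). Finally, we apply this over the field \(k(t_1,\dots,t_{m-1})\) and take residues. We find that \(1-xT\) is trivial in \(K_1(R[T])\) for every nilpotent \(x\), and its logarithmic derivative is the trace of \(x\).

The first step adapts the theorem of Burklund and Levy on coconnective algebras over regular coherent rings \cite{BL}. The trade between coconnectivity and \(K\)-theoretic degree is in the spirit of Efimov's estimates for the theorem of the heart \cite{Efimov}. The localization sequence for a cell attachment comes from ideas of Waldhausen \cite{Waldhausen}, Neeman and Ranicki \cite{NR}, and Land and Tamme \cite{LT}. A related vanishing theorem for traces of nilpotent endomorphisms is proved in \cite[Theorem~1.3]{CYT} by reduction modulo large primes. Our argument is the same in every characteristic.

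\subsection*{Organization}
Section~2 fixes notation and recalls what we need about Yoneda algebras, \(K\)-theory, and dg modules. Section~3 constructs approximate truncations. Section~4 studies the \(K\)-theory of coconnective extensions, and Section~5 deduces the vanishing of traces. Section~6 applies this to self-extensions of simple modules. The localization sequence for a cell attachment is proved in Appendix~A.

\section{Background}

This section collects standard material. Tensor products are over \(k\) unless indicated otherwise, modules are right modules, and complexes are graded cohomologically.

\subsection{Yoneda algebras and regularity}
Let \(\Lambda=kQ/I\) be a quiver algebra with radical \(J\), and let \(\Lambda_0\cong\Lambda/J\) be the span of the vertex idempotents \(e_v\). The \emph{Yoneda algebra} of \(\Lambda\) is
\(
Y(\Lambda)=\Ext^*_\Lambda(\Lambda_0,\Lambda_0).
\)
Its degree-zero part is \(\Lambda_0\), and \(e_vY(\Lambda)e_v=\Ext^*_\Lambda(S_v,S_v)\) for the simple module \(S_v\) at \(v\).

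We call \(\Lambda\) \emph{graded} if \(I\) is homogeneous for path length. In that case \(\Ext^i_\Lambda(\Lambda_0,\Lambda_0)=\bigoplus_{j\geq i}\Ext^{i,j}\). Here \(\Ext^{i,j}\) is dual to the space of degree-\(j\) generators of the \(i\)-th term of the minimal resolution of \(\Lambda_0\). All of \(\Ext^1\) lies in \(\Ext^{1,1}\).

\begin{definition}\label{def:reg}
The \emph{regularity} of a graded quiver algebra is
\(
\reg\Lambda=\sup\{j-i:\Ext^{i,j}\neq0\}.
\)
The algebra is \emph{Koszul} if \(\reg\Lambda=0\).
\end{definition}

\begin{example}
A graded quiver algebra of finite global dimension has finite regularity, and regularity is additive under tensor products. So the tensor product of a Koszul algebra with a non-Koszul graded algebra of finite global dimension has finite positive regularity.
\end{example}

\subsection{\(K\)-theory of dg categories}
For a small dg category \(\mathcal C\), we write \(\D(\mathcal C)\) for its derived category, \(\Perf(\mathcal C)\) for the perfect modules, and \(K_j(\mathcal C)\) for the nonconnective \(K\)-groups of \(\Perf(\mathcal C)\). A sequence \(\mathcal C'\to\mathcal C\to\mathcal C''\) is \emph{exact} if it identifies \(\D(\mathcal C')\) with a full subcategory of \(\D(\mathcal C)\) and \(\D(\mathcal C'')\) with the quotient. We use the following facts; see \cite{Schlichting,Keller} for the first two and \cite{BGT} for the third.
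\begin{enumerate}
\item[(K1)] \(K\)-theory is Morita invariant and commutes with filtered colimits. The group \(K_0(\mathcal C)\) is the Grothendieck group of \(\Perf(\mathcal C)\).
\item[(K2)] An exact sequence induces a long exact sequence of \(K\)-groups, and a semiorthogonal decomposition induces a direct sum decomposition. Over a field, exact sequences remain exact after tensoring with a dg algebra \cite[Proposition~1.6.3]{Drinfeld}.
\item[(K3)] There are natural external products \(K_i(\mathcal A)\otimes K_j(\mathcal C)\to K_{i+j}(\mathcal A\otimes\mathcal C)\). They commute up to sign with the boundary maps of (K2).
\end{enumerate}

\subsection{Cells of dg modules}
Let \(R\) be a dg algebra with \(H^i(R)=0\) unless \(-r\leq i\leq0\). The category \(\D(R)\) has the usual truncation functors \(\tau^{\leq i}\) and \(\tau^{>i}\).

\begin{definition}
For \(a\leq b\), let \(\cP[a,b]\) be the smallest class of objects of \(\D(R)\) that is closed under extensions and retracts and contains all direct sums of copies of \(R[-i]\), for each \(a\leq i\leq b\). Define \(\cF[a,b]\) in the same way using finite direct sums.
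\end{definition}

For an ordinary algebra, these are the complexes of projective modules and of finitely generated projective modules in degrees \(a,\dots,b\).

\begin{lemma}\label{lem:cells}
The following statements hold.
\begin{enumerate}
\item If \(X\in\cP[a,b]\), then \(H^i(X)=0\) unless \(a-r\leq i\leq b\). Moreover, \(\Hom(X,N)=0\) whenever \(H^i(N)=0\) for all \(a\leq i\leq b\).
\item Every perfect module lies in some \(\cF[a,b]\). If \(X\in\cF[a,b]\) and \(a\leq c<b\), there is a triangle \(W\to X\to X'\) with \(W\in\cF[c+1,b]\) and \(X'\in\cF[a,c]\).
\item If \(a\leq b<b'\), \(G\in\cP[a,b']\), and \(H^i(G)=0\) for \(i>b\), then \(G\in\cP[a,b]\).
\item Every map from a perfect module to an object of \(\cP[a,b]\) factors through an object of \(\cF[a,b]\).
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions in (1) hold for sums of copies of \(R[-i]\) and pass to extensions and retracts. Statement (2) is the existence of the bounded weight structure on \(\Perf(R)\) whose heart consists of the retracts of the modules \(R^n\) \cite[Theorem~4.3.2, Proposition~5.2.2]{Bondarko}.

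For (3), write \(G\) as a retract of a finite iterated extension \(G_1\) of direct sums of copies of \(R[-i]\), with \(a\leq i\leq b'\). Since \(\Hom(R[-i],R[1-j])=H^{i-j+1}(R)=0\) for \(i\geq j\), the extensions can be reordered. This gives a triangle \(W\to G_1\to G'\) with \(W\in\cP[b+1,b']\) and \(G'\in\cP[a,b]\). By (1), the composite \(W\to G_1\to G\) vanishes. The retraction therefore factors through \(G'\), so \(G\) is a retract of \(G'\).

Statement (4) holds for direct sums by compactness, and it passes to retracts. Suppose that it holds for the outer terms of a triangle \(G'\to G\to G''\), and let \(C\to G\) be a map with \(C\) perfect. Factor \(C\to G''\) through \(G_0''\in\cF[a,b]\), and let \(C'\) be the fiber of \(C\to G_0''\). The composite \(C'\to G\) lifts to \(G'\), and this lift factors through some \(G_0'\in\cF[a,b]\). The homotopy pushout of \(G_0'\leftarrow C'\to C\) is an extension of \(G_0''\) by \(G_0'\), and \(C\to G\) factors through it.
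\end{proof}

\section{Approximate truncations}

In this section, we introduce the class of dg algebras to which our arguments apply. We then construct a substitute for truncation that preserves perfect modules.

\begin{definition}\label{def:type}
A dg algebra \(R\) has \emph{type \((d,r)\)} if it satisfies the following two conditions.
\begin{enumerate}
\item[(i)] \(H^i(R)=0\) unless \(-r\leq i\leq0\).
\item[(ii)] The diagonal bimodule \(R\) lies in the class \(\cP[-d,0]\) of \(\D(R^{\op}\otimes R)\).
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:basechange}
An ordinary algebra has type \((d,0)\) exactly when it has projective dimension at most \(d\) as a bimodule. If \(R\) has type \((d,r)\) and \(L/k\) is any field extension, then \(R_L=R\otimes L\) has type \((d,r)\) as a dg algebra over \(L\).
\end{remark}

For the rest of this section and the next, \(R\) has type \((d,r)\), and we put
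\[
h=\max(d,2),\qquad m=h+r+2.
\]

\begin{lemma}\label{lem:dimension}
If \(N\in\D(R)\) has cohomology only in degrees \(a,\dots,b\), then \(N\in\cP[a-d,b]\).
\end{lemma}

\begin{proof}
The functor \(N\otimes_R^{\mathbf L}-\) from bimodules to modules is exact and preserves direct sums. It sends the diagonal bimodule to \(N\). It sends the free bimodule to \(N\otimes R\simeq\bigoplus_i H^i(N)\otimes R[-i]\), which lies in \(\cP[a,b]\). Now use condition (ii).
\end{proof}

\begin{prop}[Approximate truncation]\label{prop:truncation}
Let \(X\in\cF[a,b]\) with \(b>a+h\). There is a map \(Y\to X\) with \(Y\in\cF[a,a+h]\) whose cone lies in \(\cF[a+1,b]\).
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cells}(2), \(X\) is the cone of a map \(\delta\colon X'[-1]\to W\) with \(X'\in\cF[a,a+1]\) and \(W\in\cF[a+2,b]\). Put \(G=\tau^{\leq a+h}W\) and \(N=\tau^{>a+h}W\), so that there is a triangle
\[
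N[-1]\longrightarrow G\longrightarrow W.
\]
Since \(h\geq d\), Lemma~\ref{lem:dimension} gives \(N[-1]\in\cP[a+2,b+1]\). Hence \(G\in\cP[a+2,b+1]\), and Lemma~\ref{lem:cells}(3) improves this to \(G\in\cP[a+2,a+h]\).

We have \(X'[-1]\in\cF[a+1,a+2]\) and \(h\geq2\), so \(\Hom(X'[-1],N)=0\) by Lemma~\ref{lem:cells}(1). Thus \(\delta\) factors through \(G\). By Lemma~\ref{lem:cells}(4), it then factors as
\[
X'[-1]\longrightarrow G_0\longrightarrow W,\qquad G_0\in\cF[a+2,a+h].
\]
Let \(Y\) be the cone of the first map. It is an extension of \(X'\) by \(G_0\), so it lies in \(\cF[a,a+h]\). The octahedral axiom gives a map \(Y\to X\) with cone \(\cone(G_0\to W)\). This cone is an extension of \(G_0[1]\) by \(W\), so it lies in \(\cF[a+1,b]\).
\end{proof}

\section{\(K\)-theory of coconnective extensions}

In this section, we prove that \(K_m(R[T])=K_m(R)\). We first treat \(K_0\) of highly coconnective extensions of \(R\) and then descend by attaching cells.

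\subsection{Cell models}

\begin{definition}
Let \(n\geq1\). A dg algebra \(B\) has \emph{level \(n\)} if the unit \(k\to H^0(B)\) is an isomorphism and \(H^i(B)=0\) for all \(i<n\) with \(i\neq0\).
\end{definition}

Let \(S\) be a dg algebra, \(V\) a graded vector space, and \(s\) a linear map of degree \(1\) from \(V\) to the cocycles of \(S\). We write \(S\langle V\rangle\) for the dg algebra obtained by freely adjoining \(V\) to \(S\), with \(dv=s(v)\). A dg algebra is \emph{semifree} if it is obtained from \(k\) by a sequence of such steps.

\begin{lemma}\label{lem:models}
Every dg algebra \(B\) of level \(n\) is quasi-isomorphic to the union of a chain
\[
k=S_0\subset S_1\subset\cdots,\qquad S_{i+1}=S_i\langle V_i\rangle,
\]
in which each \(V_i\) is concentrated in degrees at least \(n\).
\end{lemma}

\begin{proof}
Take \(V_0=H^{\geq n}(B)\), with zero differential, and choose representing cocycles. This gives a map \(S_1\to B\) that is surjective on cohomology and bijective on \(H^{\leq n}\).

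Suppose that \(S_i\to B\) has these two properties. The kernel of \(H^*(S_i)\to H^*(B)\) lies in degrees at least \(n+1\). Adjoin generators \(V_i\) whose differentials represent a basis of this kernel, and extend the map to \(B\). Then \(V_i\) lies in degrees at least \(n\), and \(S_{i+1}^n=S_i^n\oplus V_i^n\). If \(w+v\in S_i^n\oplus V_i^n\) is a cocycle, then \(dv\) is a coboundary in \(S_i\), so \(v=0\). Hence \(S_{i+1}\to B\) again has the two properties.

Each class in a kernel dies at the next stage, so the map from the union to \(B\) is a quasi-isomorphism.
\end{proof}

\subsection{The Grothendieck group}

\begin{prop}\label{prop:K0}
If \(B\) has level \(m\), then \(K_0(R)\to K_0(R\otimes B)\) is surjective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:models}, we may assume that \(B=k\oplus B^{\geq m}\) at the level of cochains. Put \(A=R\otimes B\) and \(I_q=R\otimes B^{\geq q}\) for \(q\geq0\). Each \(I_q\) is a dg ideal of \(A\), and \(A/I_m=R\).

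Let \(M\) be a perfect \(A\)-module, and put \(\overline M=M\otimes_A^{\mathbf L}R\). Choose \(a\leq b\) with \(\overline M\in\cF[a,b]\). The fiber of the map of \(R\)-modules \(M\to\overline M\) is \(\Phi=M\otimes_A^{\mathbf L}I_m\). We claim that
\begin{equation}\label{eq:fiber}
H^i(\Phi)=0\quad\text{for }i<a-r+m,
\qquad\text{and}\qquad
M=0\quad\text{if }\overline M=0.
\end{equation}
The cohomology of \(I_q\) lies in degrees at least \(q-r\). Since \(M\) is perfect, it follows that \(H^i(M\otimes_A^{\mathbf L}I_q)=0\) for fixed \(i\) and large \(q\). On the other hand, \(M\otimes_A^{\mathbf L}(I_q/I_{q+1})\) is a direct sum of copies of \(\overline M[-q]\). By Lemma~\ref{lem:cells}(1), its cohomology lies in degrees at least \(a-r+q\). Descending induction on \(q\) proves both assertions of \eqref{eq:fiber}.

Now let \(Y\to\overline M\) be any map with \(Y\in\cF[a,a+h]\). Since \(m=h+r+2\), the module \(\Phi[1]\) has no cohomology in degrees at most \(a+h\). So \(\Hom(Y,\Phi[1])=0\), and the map lifts to a map of \(R\)-modules \(Y\to M\). Let \(M'\) be the cone of the adjoint map \(Y\otimes_R^{\mathbf L}A\to M\). Then \(M'\) is perfect, and
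\[
[M]=[Y\otimes_R^{\mathbf L}A]+[M'],\qquad \overline{M'}\simeq\cone(Y\to\overline M).
\]

We finish by induction on \(b-a\). If \(b\leq a+h\), take \(Y=\overline M\). Then \(\overline{M'}=0\), so \(M'=0\) by \eqref{eq:fiber}. If \(b>a+h\), take \(Y\) from Proposition~\ref{prop:truncation}. Then \(\overline{M'}\in\cF[a+1,b]\), and the induction hypothesis applies to \(M'\).
\end{proof}

\subsection{Higher \(K\)-groups}
The next proposition is proved in Appendix~\ref{sec:appendix}.

\begin{prop}\label{prop:attach}
Let \(S\) be a semifree dg algebra concentrated in degrees at least \(0\), and let \(V\) be concentrated in degrees at least \(n\), where \(n\geq0\). There is a dg algebra \(C\) of level \(n+1\) with the following property. For any \(j\), if \(K_j(R)\to K_j(R\otimes C)\) is surjective, then so is
\[
K_{j+1}(R\otimes S)\longrightarrow K_{j+1}(R\otimes S\langle V\rangle).
\]
\end{prop}

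\begin{thm}\label{thm:highdegree}
If \(R\) has type \((d,r)\) and \(m=\max(d,2)+r+2\), then evaluation at \(T=0\) induces an isomorphism \(K_m(R[T])\to K_m(R)\).
\end{thm}

\begin{proof}
We show by induction on \(j\), for \(0\leq j\leq m-1\), that \(K_j(R)\to K_j(R\otimes B)\) is surjective for every \(B\) of level \(m-j\). The case \(j=0\) is Proposition~\ref{prop:K0}.

Assume the statement for some \(j<m-1\), and let \(B\) have level \(n=m-j-1\). Choose a chain \((S_i)\) as in Lemma~\ref{lem:models}. By Proposition~\ref{prop:attach} and the induction hypothesis, each map \(K_{j+1}(R\otimes S_i)\to K_{j+1}(R\otimes S_{i+1})\) is surjective. Passing to the colimit proves the statement for \(j+1\).

In particular, \(K_{m-1}(R)\to K_{m-1}(R\otimes C)\) is surjective for every \(C\) of level \(1\). Apply Proposition~\ref{prop:attach} once more, with \(S=k\) and with \(V=kT\) in degree \(0\). We find that \(K_m(R)\to K_m(R[T])\) is surjective. Evaluation at \(T=0\) is a left inverse of this map, so both are isomorphisms.
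\end{proof}

\section{Traces of nilpotent elements}

In this section, we pass from \(K_m\) to \(K_1\) by enlarging the ground field, and then from \(K_1\) to the Hattori--Stallings trace.

\begin{lemma}\label{lem:residue}
For every dg algebra \(A\) and every \(j\), the external product with \([t]\in K_1(k(t))\) is an injection
\(
K_j(A)\to K_{j+1}(A\otimes k(t)),
\)
natural in \(A\).
\end{lemma}

\begin{proof}
Let \(\mathcal T\) be the dg category of perfect complexes of \(k[t]\)-modules with torsion cohomology. There is an exact sequence \(\mathcal T\to\Perf(k[t])\to\Perf(k(t))\), whose boundary map sends \([t]\) to \(\pm[k[t]/(t)]\). Restriction of scalars is a dg functor \(\rho\colon\mathcal T\to\Perf(k)\) that sends this class to \(\pm1\). Tensor the sequence with \(A\). By (K2) and (K3), the composite
\[
K_j(A)\xrightarrow{\ \cdot[t]\ }K_{j+1}(A\otimes k(t))\xrightarrow{\ \partial\ }K_j(A\otimes\mathcal T)\xrightarrow{\ \rho\ }K_j(A)
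\]
is the identity up to sign.
\end{proof}

For an algebra \(A\), let \([A,A]\) be the linear span of the commutators. The Hattori--Stallings trace of a square matrix over \(A\) is the sum of its diagonal entries in \(A/[A,A]\).

\begin{thm}\label{thm:trace}
Let \(R\) be a dg algebra of type \((d,r)\), and put \(A=H^0(R)\). Then every nilpotent element of \(A\) lies in \([A,A]\).
\end{thm}

\begin{proof}
Replacing \(R\) by \(\tau^{\leq0}R\), we may assume that there is a map of dg algebras \(R\to A\). Let \(x\in A\) be nilpotent. Then \(u=1-xT\) is a unit of \(A[T]=H^0(R[T])\). It defines a class \([u]\in K_1(R[T])\) that vanishes at \(T=0\).

Let \(m\) be as in Theorem~\ref{thm:highdegree}, and put \(L=k(t_1,\dots,t_{m-1})\). Applying Lemma~\ref{lem:residue} over the fields \(k\), \(k(t_1)\), and so on gives an injection
\[
K_1(R[T])\longrightarrow K_m(R_L[T])
\]
that commutes with evaluation at \(T=0\). By Remark~\ref{rem:basechange}, Theorem~\ref{thm:highdegree} applies to \(R_L\) over \(L\), with the same \(m\). Hence the image of \([u]\) is zero, and so \([u]=0\). It follows that \(u\) is trivial in \(K_1(A[T])\).

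For an invertible matrix \(g\) over \(A[T]\), put
\[
\lambda(g)=\tr\Bigl(g^{-1}\frac{dg}{dT}\Bigr)\in(A/[A,A])[T].
\]
The Leibniz rule and cyclicity of the trace give \(\lambda(g_1g_2)=\lambda(g_1)+\lambda(g_2)\). So \(\lambda\) factors through \(K_1(A[T])\), and
\[
0=\lambda(u)=-\sum_{i\geq0}\tr(x^{i+1})\,T^i.
\]
The constant term shows that \(x\in[A,A]\).
\end{proof}

\section{Self-extensions of simple modules}

We now apply Theorem~\ref{thm:trace} to Koszul duals. For a Koszul algebra, or more generally under hypothesis (b) below, we can use the Yoneda algebra itself. For an algebra of finite regularity, we use a regraded cobar construction.

\begin{lemma}\label{lem:cobar}
Let \(\Lambda\) be a graded quiver algebra with \(\Lambda_j=0\) for \(j>d\) and with \(\reg\Lambda=r<\infty\). There is a dg algebra \(R\) of type \((d,r)\) such that
\[
H^0(R)=\bigoplus_{j\geq0}\Ext^{j,j}.
\]
The product of homogeneous elements of \(H^0(R)\) agrees up to sign with their Yoneda product.
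\end{lemma}

\begin{proof}
The dual of the reduced bar construction of \(\Lambda\) over \(\Lambda_0\) is a bigraded dg algebra \(T_{\Lambda_0}(W)\). Here \(W=W_1\oplus\dots\oplus W_d\), and \(W_j\) is dual to \(\Lambda_j\) and has bidegree \((1,j)\). The differential \(\partial\) has bidegree \((1,0)\) and maps \(W_j\) into \(\bigoplus_{0<l<j}W_l\otimes_{\Lambda_0}W_{j-l}\). The cohomology in bidegree \((i,j)\) is \(\Ext^{i,j}\). With the appropriate ordering convention, concatenation induces the Yoneda product up to sign.

For \(a\) of bidegree \((i,j)\) and \(b\) of bidegree \((i',j')\), set
\[
|a|=i-j,\qquad a*b=(-1)^{ij'}ab,\qquad \partial'a=(-1)^j\partial a.
\]
Then \(*\) is associative, and \(\partial'(a*b)=\partial'a*b+(-1)^{|a|}a*\partial'b\). Let \(R\) be the resulting dg algebra. It is again a tensor algebra on \(W\), with \(W_j\) now in degree \(1-j\). We have \(H^{-q}(R)=\bigoplus_j\Ext^{j-q,j}\). This proves condition (i) of Definition~\ref{def:type} and the description of \(H^0(R)\).

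For condition (ii), use the exact sequence of dg bimodules
\[
0\longrightarrow R\otimes_{\Lambda_0}W\otimes_{\Lambda_0}R\longrightarrow R\otimes_{\Lambda_0}R\longrightarrow R\longrightarrow0.
\]
The middle term is a direct summand of the free bimodule. The left-hand term is filtered by the dg subbimodules generated by \(W_1,\dots,W_j\). The \(j\)-th quotient is a finite sum of direct summands of \((R^{\op}\otimes R)[j-1]\). Hence \(R\in\cP[-d,0]\) as a bimodule.
\end{proof}

\begin{thm}\label{thm:main}
Let \(\Lambda\) be a quiver algebra over any field \(k\). Suppose that either
\begin{enumerate}
\item[(a)] \(\Lambda\) is graded and \(\reg\Lambda<\infty\), or
\item[(b)] the Yoneda algebra \(Y(\Lambda)\) has finite global dimension.
\end{enumerate}
Let \(S\) be a simple \(\Lambda\)-module. Then \(\xi^n\neq0\) for every nonzero \(\xi\in\Ext^1_\Lambda(S,S)\) and every \(n\geq1\). Moreover,
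\[
\dim_k\Ext^n_\Lambda(S,S)\geq\dim_k\Ext^1_\Lambda(S,S)\qquad\text{for all }n\geq1.
\]
\end{thm}

\begin{proof}
In case (a), let \(R\) be the dg algebra of Lemma~\ref{lem:cobar}. In case (b), let \(R=Y(\Lambda)\), regarded as an ordinary algebra, and let \(d\) be its global dimension. The generators of the \(i\)-th term of the minimal graded bimodule resolution of \(R\) are given by \(\Tor_i^R(\Lambda_0,\Lambda_0)\). This resolution therefore has length at most \(d\), and \(R\) has type \((d,0)\).

In both cases, \(A=H^0(R)\) is a nonnegatively graded algebra with \(A_0=\Lambda_0\) and \(A_1=\Ext^1_\Lambda(\Lambda_0,\Lambda_0)\). The powers in \(A\) of an element of \(A_1\) agree up to sign with its Yoneda powers.

The degree-one part of \([A,A]\) is spanned by the commutators \([e_u,a]\) with \(a\in A_1\). So it is contained in \(\bigoplus_{u\neq w}e_uA_1e_w\). If \(S=S_v\), then \(\xi\) is a nonzero element of \(e_vA_1e_v\), and hence \(\xi\notin[A,A]\). By Theorem~\ref{thm:trace}, \(\xi\) is not nilpotent.

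For the inequality, extend scalars to an algebraic closure of \(k\). This preserves the hypotheses and the dimensions in question. The map \(\xi\mapsto\xi^n\) is given by \(\dim\Ext^n(S,S)\) homogeneous polynomials of degree \(n\) in \(\dim\Ext^1(S,S)\) variables. We have just shown that these polynomials have no common zero other than the origin. There must therefore be at least as many polynomials as variables.
\end{proof}

\begin{cor}\label{cor:koszul}
The conclusions of Theorem~\ref{thm:main}, and hence the extension conjecture, hold for every Koszul quiver algebra. They also hold for every quiver algebra \(\Lambda\) whose associated graded algebra \(\gr\Lambda=\bigoplus_jJ^j/J^{j+1}\) is Koszul.
\end{cor}

\begin{proof}
The first assertion is case (a) with \(\reg\Lambda=0\).

For the second, filter the bar construction of \(\Lambda\) by powers of \(J\). This gives a multiplicative spectral sequence from \(Y(\gr\Lambda)\) to \(Y(\Lambda)\), and its differentials lower the internal degree. Since \(Y(\gr\Lambda)\) lies in the bidegrees \((i,i)\), the spectral sequence collapses and \(Y(\Lambda)\cong Y(\gr\Lambda)\). The latter algebra is Koszul, and its own Yoneda algebra is \(\gr\Lambda\) up to passage to the opposite \cite[Section~2.10]{BGS}. As \(\gr\Lambda\) is finite-dimensional, \(Y(\Lambda)\) has finite global dimension, and case (b) applies.
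\end{proof}

\begin{remark}\label{rem:sharp}
Neither condition of Definition~\ref{def:type} can be omitted from Theorem~\ref{thm:trace}. The algebra \(k[x]/(x^2)\) satisfies (i). The regraded cobar construction of \(\Lambda=k[y]/(y^3)\) satisfies (ii), and its zeroth cohomology is again \(k[x]/(x^2)\). This \(\Lambda\) has infinite regularity, and the generator of \(\Ext^1_\Lambda(k,k)\) has square zero. So the conclusion of Theorem~\ref{thm:main} about nilpotence does not extend to all graded quiver algebras.
\end{remark}

\appendix

\section{The localization sequence of a cell attachment}\label{sec:appendix}

In this appendix we prove Proposition~\ref{prop:attach}. We exhibit \(S\langle V\rangle\) as a localization of a triangular dg category at a single morphism. The proposition can also be deduced from the general results on pushouts in \cite{LT}.

\begin{proof}[Proof of Proposition~\ref{prop:attach}]
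Let \(\mathcal U\) be the dg category with objects \(0\) and \(1\) and morphism complexes
\[
\mathcal U(0,0)=k,\qquad \mathcal U(1,1)=S,\qquad \mathcal U(1,0)=0,\qquad \mathcal U(0,1)=S\sigma\oplus(S\otimes V).
\]
Here \(\sigma\) is closed of degree \(0\), and \(dv=s(v)\sigma\) for \(v\in V\). Let \(\mathcal I\subset\mathcal U\) be the subcategory spanned by \(\sigma\) and the two identities.

The category \(\mathcal U\) is obtained from \(\mathcal I\) by freely adjoining the generators of \(S\) and then \(V\). So \(\mathcal I\to\mathcal U\) is a cofibration between cofibrant dg categories. Its pushout along the functor \(\mathcal I\to k\) that sends \(\sigma\) to \(1\) is \(S\langle V\rangle\), and this is a homotopy pushout. Hence \(S\langle V\rangle\) is the dg localization of \(\mathcal U\) at \(\sigma\). By \cite[Section~8.2]{Toen}, restriction identifies \(\D(S\langle V\rangle)\) with the full subcategory of \(\mathcal U\)-modules on which \(\sigma\) acts by a quasi-isomorphism.

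Let \(P_0\) and \(P_1\) be the representable modules. Put \(Z=\cone(\sigma\colon P_0\to P_1)\), and let \(C\) be the dg endomorphism algebra of \(Z\). The subcategory just described is the right orthogonal of the shifts of the compact object \(Z\). We therefore have an exact sequence
\begin{equation}\label{eq:loc}
\Perf(C)\longrightarrow\Perf(\mathcal U)\longrightarrow\Perf(S\langle V\rangle).
\end{equation}

As a complex, \(C\) is the fiber of the map
\[
k\oplus S\longrightarrow\mathcal U(0,1),\qquad (c,w)\longmapsto(w-c)\sigma.
\]
The kernel of this map is \(k\), spanned by the identity of \(Z\). Its cokernel is \(S\otimes V\), which is concentrated in degrees at least \(n\). Hence \(H^0(C)=k\), and \(H^i(C)=H^{i-1}(S\otimes V)\) for \(i\neq0\). Thus \(C\) has level \(n+1\).

Write \(F_j(-)=K_j(R\otimes-)\). The objects \(P_0\) and \(P_1\) give a semiorthogonal decomposition of \(\Perf(\mathcal U)\), so \(F_j(\mathcal U)=F_j(k)\oplus F_j(S)\). By (K2), the sequence \eqref{eq:loc} induces an exact sequence
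\[
F_{j+1}(k)\oplus F_{j+1}(S)\longrightarrow F_{j+1}(S\langle V\rangle)\longrightarrow F_j(C)\xrightarrow{\ \iota\ }F_j(k)\oplus F_j(S).
\]
Because \(Z\) is the cone of a map \(P_0\to P_1\), the composite of \(F_j(k)\to F_j(C)\) with \(\iota\) has first component \(-1\). In particular this composite is injective.

If \(F_j(k)\to F_j(C)\) is surjective, it follows that \(\iota\) is injective. The first map in the exact sequence is then surjective. Its restriction to \(F_{j+1}(k)\) is induced by the unit of \(S\langle V\rangle\), and so factors through \(F_{j+1}(S)\). Hence \(F_{j+1}(S)\to F_{j+1}(S\langle V\rangle)\) is surjective.
\end{proof}

\begin{thebibliography}{BHLL24}

\bibitem[BGS96]{BGS}
A.~Beilinson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BGT14]{BGT}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. \textbf{260} (2014), 191--232.

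\bibitem[Bon10]{Bondarko}
M.~V. Bondarko, \emph{Weight structures vs.\ \(t\)-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem[Bou26]{Bouhada}
A.~Bouhada, \emph{The Extension Conjecture for Koszul algebras with radical cube zero}, arXiv:2612.33475.

\bibitem[BHLL24]{BHLL}
A.~Bouhada, M.~Huang, Z.~Lin, and S.~Liu, \emph{A representation theoretic perspective of Koszul theory}, arXiv:2411.15449.

\bibitem[BL23]{BL}
R.~Burklund and I.~Levy, \emph{On the \(K\)-theory of regular coconnective algebras}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem[CYT26]{CYT}
\emph{Calabi--Yau dimension and Hochschild traces}, preprint, arXiv:2612.28036.

\bibitem[Dri04]{Drinfeld}
V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem[Efi26]{Efimov}
A.~I. Efimov, \emph{Theorem of the heart for Weibel's homotopy \(K\)-theory}, preprint, 2026.

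\bibitem[GSZ01]{GSZ}
E.~L. Green, \O.~Solberg, and D.~Zacharia, \emph{Minimal projective resolutions}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2915--2939.

\bibitem[Igu90]{Igusa}
K.~Igusa, \emph{Notes on the no loops conjecture}, J. Pure Appl. Algebra \textbf{69} (1990), 161--176.

\bibitem[ILP11]{ILP}
K.~Igusa, S.~Liu, and C.~Paquette, \emph{A proof of the strong no loop conjecture}, Adv. Math. \textbf{228} (2011), 2731--2742.

\bibitem[Kel06]{Keller}
B.~Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol.~II, Eur. Math. Soc., 2006, 151--190.

\bibitem[LT23]{LT}
M.~Land and G.~Tamme, \emph{\(K\)-theory and pushouts}, arXiv:2304.12812.

\bibitem[Len69]{Lenzing}
H.~Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. \textbf{108} (1969), 313--324.

\bibitem[LM04]{LM}
S.~Liu and J.-P. Morin, \emph{The strong no loop conjecture for special biserial algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3513--3523.

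\bibitem[NR04]{NR}
A.~Neeman and A.~Ranicki, \emph{Noncommutative localisation in algebraic \(K\)-theory I}, Geom. Topol. \textbf{8} (2004), 1385--1425.

\bibitem[Sch06]{Schlichting}
M.~Schlichting, \emph{Negative \(K\)-theory of derived categories}, Math. Z. \textbf{253} (2006), 97--134.

\bibitem[To\"e07]{Toen}
B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\bibitem[Wal78]{Waldhausen}
F.~Waldhausen, \emph{Algebraic \(K\)-theory of generalized free products}, Ann. of Math. (2) \textbf{108} (1978), 135--256.

\end{thebibliography}

\end{document}
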